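\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\grD}{D^{\kappa}}
\newcommand{\later}{\triangleright^{\kappa}}
\newcommand{\defeq}{\mathrel{\overset{\textsf{def}}{=}}}
\DeclareMathOperator{\now}{now}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\inl}{inl}
\DeclareMathOperator{\inr}{inr}

\title[A Short Proof of the No-Go Theorem for Guarded Delay]
{Two Steps Are Enough:\\ A Short Proof of the No-Go Theorem\\ for Guarded Delay}
\author{Claude}
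\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The guarded delay monad models general recursion in type theory. M{\o}gelberg and
Zwart proved that no monad with a commutative and idempotent binary operation
distributes over it.

We give a short, direct proof of this theorem. It compares a computation that takes
one step with one that takes two, and it uses only two of the four axioms of a
distributive law. It needs neither the coinductive delay monad nor any auxiliary
operations of the given monad. We also show by example that commutativity cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

In a type theory where every program terminates, general recursion has to be treated
as an effect. Capretta's delay monad~\cite{Cap05} does this by letting a computation
either return a value or take a step. Its guarded variant
$\grD X \simeq X + \later(\grD X)$ places the rest of the computation under Nakano's
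modality~\cite{Nak00}, so that it only becomes available after a tick of the clock
$\kappa$.

To combine recursion with the effects of a second monad $T$, one can look for a
distributive law $T\grD \to \grD T$. M{\o}gelberg and Zwart~\cite{MZ24,MZ25}
constructed such laws for trees, lists and multisets. Their main negative
result~\cite[Theorem~6.6]{MZ25} says that there is none if $T$ has a binary
operation that is commutative and idempotent. This covers non-deterministic choice
and fair probabilistic choice. Their proof transfers a hypothetical law to the
coinductive delay monad, where it extracts two auxiliary operations of $T$ and shows
that these satisfy one of two systems of equations. It then returns to the guarded
monad and refutes each system by a separate argument.

\subsection*{Comparing One Step With Two}

In this paper we prove the same theorem directly. Let $e_1$ and $e_2$ return the same
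value after one and two steps, respectively. A distributive law turns the operation
of $T$ into a product of delayed computations, and we look at the table
\[
\begin{pmatrix}
 e_1\cdot e_1 & e_1\cdot e_2\\
 e_2\cdot e_1 & e_2\cdot e_2
\end{pmatrix}.
\]
By commutativity it is symmetric, and by idempotence its diagonal entries take one
and two steps. Row $i$ is obtained by substitution from a single computation $w_i$.
Since $e_1$ and $e_2$ cannot be told apart before the first tick, $w_1$ and $w_2$
must begin in the same way. If they return the same value, then the two rows agree.
If they both take a step, then substitution happens too late to distinguish $e_1$
from $e_2$ within two steps, so the two columns agree for that long. In a symmetric
table, either alternative identifies the diagonal entries.

Section~\ref{sec:nogo} makes this precise. The full proof consists of
Lemmas~\ref{lem:clocks} and~\ref{lem:product} and the proof of
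Theorem~\ref{thm:nogo}. It uses no result of~\cite{MZ24,MZ25}. The ideas that it
shares with the original proof are listed in Section~\ref{sec:related}.

\section{Monads and Distributive Laws}

We begin by fixing notation. Throughout, $\langle T,\eta,\mu^T\rangle$ is a monad on
the category of sets, in the sense of Convention~\ref{conv:sets} below. It need not
be presented by an algebraic theory.

\begin{defi}[Algebraic Operation~\cite{PP03}]
A \emph{binary algebraic operation} on $T$ is a family of maps
$* : TX\times TX\to TX$ that is preserved by $\mu^T$ and by $Tf$ for every map $f$.
It is \emph{commutative} if $s*t=t*s$, and \emph{idempotent} if $t*t=t$, for all
sets $X$ and all $s,t:TX$.
\end{defi}

\begin{defi}[Distributive Law~\cite{Beck69}]
Let $\langle S,\eta^S,\mu^S\rangle$ be a second monad. A \emph{distributive law} of
$T$ over $S$ is a natural transformation $\zeta:TS\to ST$ such that
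\begin{align}
 \zeta\circ\eta S &= S\eta, \label{eq:unit}\\
 \zeta\circ T\mu^S &= \mu^S T\circ S\zeta\circ\zeta S, \label{eq:mult}
\end{align}
as well as $\zeta\circ T\eta^S=\eta^S T$ and
$\zeta\circ\mu^T S=S\mu^T\circ\zeta T\circ T\zeta$.
\end{defi}

\section{Guarded Recursion and the Delay Monad}

Like~\cite{MZ25}, we reason informally in Clocked Cubical Type Theory
(CCTT)~\cite{KMV22}, writing $=$ for path equality. This section states the rules
that we need and draws two consequences from them.

\subsection{Clocks and Ticks}

The type $\later A$ contains data of type $A$ that arrive after one tick of the clock
$\kappa$. Its elements are formed by abstracting over a tick,
$\lambda(\alpha:\kappa).\,t$. An element $u:\later A$ given before the tick $\alpha$
can be opened after it, as $u[\alpha]:A$. Clocks can be quantified, giving types
$\forall\kappa.\,A$. We use the following standard principles of
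CCTT~\cite[Sections~3--5]{KMV22}, the last two of which originate with Atkey and
McBride~\cite{AM13}.
\begin{description}
\item[Guarded recursion] A map $\later A\to A$ yields an element of $A$.
\item[Extensionality] For $u,v:\later A$, the type $u=v$ is equivalent to
  $\triangleright(\alpha:\kappa).\,(u[\alpha]=v[\alpha])$.
\item[Force] There is a map $(\forall\kappa.\,\later A)\to\forall\kappa.\,A$.
\item[Clock irrelevance] A type $A$ is called \emph{clock irrelevant} if the
  constant-family map $A\to\forall\kappa.\,A$, with $\kappa$ fresh, is an
  equivalence. The empty type $\bot$ and the unit type $1$ are clock irrelevant, and
  so is the sum of two clock irrelevant types.
\end{description}

\subsection{The Guarded Delay Monad}

The guarded recursive type $\grD X\simeq X+\later(\grD X)$ has injections
$\now:X\to\grD X$ and $\step:\later(\grD X)\to\grD X$. We write
$\delta x\defeq\step(\lambda(\alpha:\kappa).\,x)$ for $x$ delayed by one step. The
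monad $\grD$ has unit $\now$, and we call its multiplication $\mu$. The Kleisli
extension $f^\dagger\defeq\mu\circ\grD f$ of a map $f:X\to\grD Y$ satisfies
\begin{equation}\label{eq:bind}
 f^\dagger(\now x)=f(x),\qquad
 f^\dagger(\step u)=\step\bigl(\lambda(\alpha:\kappa).\,f^\dagger(u[\alpha])\bigr).
\end{equation}
In particular, $f^\dagger$ and the maps $\grD g$ commute with $\delta$.

\begin{convention}\label{conv:sets}
We follow the conventions of~\cite[Section~3 and Lemma~4.1]{MZ25}. A \emph{set} is a
clock irrelevant homotopy set. A distributive law $T\grD\to\grD T$ is a family
\[
 \zeta_X:\forall\kappa.\,T(\grD X)\to\grD(TX)
\]
that is a distributive law at every clock, with $T$ fixed outside the quantifier. We
leave the clock argument of $\zeta$, $\now$, $\step$ and $\delta$ implicit.
\end{convention}

One can read the proposition $\later\bot$ as saying that the clock $\kappa$ has no
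ticks left. We need to know that it is equivalent to an equation in $\grD X$, and
that it really depends on $\kappa$.

\begin{lem}\label{lem:clocks}\leavevmode
\begin{enumerate}
\item\label{it:onetwo} For any set $X$ and $x:X$, we have
  $\delta(\now x)=\delta^2(\now x)$ in $\grD X$ if and only if $\later\bot$.
\item\label{it:dep} There is no type $P$, not mentioning $\kappa$, such that
  $\forall\kappa.\,(P\leftrightarrow\later\bot)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:onetwo}) By injectivity of $\step$ and extensionality, the equation is
equivalent to $\later(\now x=\delta(\now x))$. The equation under $\later$ is
equivalent to $\bot$, because the injections of a sum are disjoint.

(\ref{it:dep}) Suppose there is. Then $P$ implies $\forall\kappa.\,\later\bot$, which
gives $\bot$ by force and clock irrelevance. So $\neg P$, and therefore
$\later\bot\to\bot$ for every $\kappa$. Guarded recursion yields
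$\forall\kappa.\,\bot$, and hence $\bot$.
\end{proof}

\section{Commutative Idempotent Operations}\label{sec:nogo}

Suppose that $T$ has a commutative and idempotent binary algebraic operation $*$, and
that $\zeta:T\grD\to\grD T$ is a distributive law. For $x,y:\grD X$, define
\[
 x\cdot y\defeq\zeta(\eta x*\eta y)\;:\;\grD(TX).
\]
The next lemma is all that we need to know about $\zeta$ and $*$.

\begin{lem}\label{lem:product}
For all $x,y:\grD X$ and $f:X\to\grD Y$,
\begin{align}
 x\cdot y &= y\cdot x, \label{eq:comm}\\
 x\cdot x &= (\grD\eta)(x), \label{eq:idem}\\
 f^\dagger(x)\cdot f^\dagger(y) &= (\zeta\circ Tf)^\dagger(x\cdot y).
   \label{eq:subst}
\end{align}
\end{lem}

\begin{proof}
Equation~\eqref{eq:comm} is commutativity of $*$, and~\eqref{eq:idem} is idempotence
followed by~\eqref{eq:unit}. By~\eqref{eq:mult} and naturality of $\zeta$,
\[
 \zeta\circ T(f^\dagger)
 =\mu\circ\grD\zeta\circ\zeta\circ T\grD f
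 =\mu\circ\grD\zeta\circ\grD Tf\circ\zeta
 =(\zeta\circ Tf)^\dagger\circ\zeta.
\]
Applying both sides to $\eta x*\eta y$ gives~\eqref{eq:subst}, since $\eta$ and $*$
are natural.
\end{proof}

\begin{thm}[No-Go Theorem, {\cite[Theorem~6.6]{MZ25}}]\label{thm:nogo}
If a monad $T$ has a commutative and idempotent binary algebraic operation, then no
distributive law $T\grD\to\grD T$ exists.
\end{thm}

\begin{proof}
Suppose that $\zeta$ is such a law, and let $2=\{a,b\}$. For every clock $\kappa$ and
for $i=1,2$, put
\[
 e_i\defeq\delta^i(\now a):\grD 2,\qquad
 w_i\defeq e_i\cdot\now b:\grD(T2).
\]
Given $y:\grD 2$, let $f_y:2\to\grD 2$ send $a$ to $\now a$ and $b$ to $y$, and let
$g_y\defeq\zeta\circ Tf_y$. Then $f_y^\dagger(e_i)=e_i$ and $f_y^\dagger(\now b)=y$,
so~\eqref{eq:subst} gives
\begin{equation}\label{eq:row}
 e_i\cdot y=g_y^\dagger(w_i).
\end{equation}

Define $\hd:\grD(T2)\to T2+1$ by $\hd(\now t)=\inl t$ and
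$\hd(\step u)=\inr\star$. Since $T2+1$ is clock irrelevant, there are
$h_1,h_2:T2+1$, independent of $\kappa$, such that $\hd(w_i)=h_i$ at every clock. We
show that for every $\kappa$,
\[
 (h_1=h_2)\;\leftrightarrow\;\later\bot,
\]
which contradicts Lemma~\ref{lem:clocks}(\ref{it:dep}).

If $\later\bot$, then $e_1=e_2$ by Lemma~\ref{lem:clocks}(\ref{it:onetwo}). So
$w_1=w_2$, and $h_1=h_2$.

Conversely, suppose that $h_1=h_2$. To prove $\later\bot$ by guarded recursion, we may
assume $\later\later\bot$. By Lemma~\ref{lem:clocks}(\ref{it:onetwo}), this gives
$p:\later(e_1=e_2)$. The common value of $h_1$ and $h_2$ has one of two forms.
\begin{itemize}
\item If it is $\inl t$, then $w_1=\now t=w_2$. By~\eqref{eq:row},
  $e_1\cdot e_j=e_2\cdot e_j$ for $j=1,2$.
\item If it is $\inr\star$, then $w_i=\step u_i$ for some $u_1,u_2$.
  By~\eqref{eq:row} and~\eqref{eq:bind},
  \[
   e_i\cdot e_j
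   =\step\bigl(\lambda(\alpha:\kappa).\,g_{e_j}^\dagger(u_i[\alpha])\bigr).
  \]
  After the tick $\alpha$ we have $p[\alpha]:e_1=e_2$. By extensionality,
  $e_i\cdot e_1=e_i\cdot e_2$ for $i=1,2$.
\end{itemize}
Since $e_1\cdot e_2=e_2\cdot e_1$, both cases give $e_1\cdot e_1=e_2\cdot e_2$.
By~\eqref{eq:idem} this says that $\delta(\now\eta a)=\delta^2(\now\eta a)$, and
$\later\bot$ follows from Lemma~\ref{lem:clocks}(\ref{it:onetwo}).
\end{proof}

\begin{rem}\label{rem:axioms}
The proof never uses $\mu^T$, and of the four axioms for $\zeta$ it uses
only~\eqref{eq:unit} and~\eqref{eq:mult}. It therefore applies to any endofunctor $T$
on sets with a natural $\eta$ and a natural commutative idempotent $*$. We did not
assume that $\eta$ is injective, or that $T$ commutes with clock quantification.
\end{rem}

As in~\cite[Corollary~6.7]{MZ25}, the theorem applies to continuations.

\begin{cor}
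Let $R$ be a set with a commutative and idempotent binary operation $\vee$. Then the
continuation monad $\mathcal{C}X=(X\to R)\to R$ does not distribute over $\grD$.
\end{cor}

\begin{proof}
The pointwise operation $s*t=\lambda k.\,s(k)\vee t(k)$ is algebraic, commutative and
idempotent.
\end{proof}

\section{Where Distributive Laws Do Exist}

We end with two examples that mark the limits of Theorem~\ref{thm:nogo}. They play no
part in its proof. Both use Beck's correspondence~\cite{Beck69}: if $T$ is the free
model monad of an algebraic theory, then a distributive law $TS\to ST$ amounts to a
model structure on $SA$ for each model $A$, such that $\eta^S$ and $\mu^S$ are
homomorphisms and $S$ maps homomorphisms to homomorphisms.

The introduction of~\cite{MZ25} points out that the no-go result is proved only for
commutative operations. This restriction cannot be removed, even if one excludes the
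projections.

\begin{exa}[Idempotence Alone]
Let $T$ be the free model monad for one binary operation with the single equation
$x*x=x$. For a model $A$, define an operation on $\grD A$ by
\[
 \now a*\now b=\now(a*b),\qquad
 x*y=y\quad\text{if $x$ or $y$ is a step.}
\]
It is idempotent, and it is preserved by $\now$ and by $\grD f$ for every
homomorphism $f$. To see that $\mu$ preserves it, take $x,y:\grD\grD A$. If
$x=\now x'$ and $y=\now y'$, then $\mu(x*y)=x'*y'=\mu x*\mu y$. Otherwise one of
$x,y$ is a step, and so is its image under $\mu$, whence
$\mu(x*y)=\mu y=\mu x*\mu y$. This gives a distributive law $T\grD\to\grD T$.
\end{exa}

The second example shows why the clock has to be quantified in
Convention~\ref{conv:sets}.

\begin{exa}[A Single Clock]
Fix $\kappa$ and assume $\later\bot$. Then every type $\later A$ has exactly one
element, so $\grD$ is the monad $(-)+1$. Adjoining an absorbing element lifts this
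monad to semilattices, so the finite powerset monad distributes over $\grD$ at this
clock. A proof that no law exists at the fixed clock $\kappa$ would thus give
$\later\bot\to\bot$, and then $\bot$ by guarded recursion.
\end{exa}

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:nogo} is due to M{\o}gelberg and Zwart~\cite{MZ24,MZ25}, and theirs
is the only earlier proof that we know of. Our proof takes several ideas from it. The
question of whether a delayed argument combined with a value gives a value or a step
underlies the two alternatives in~\cite[Lemma~6.1]{MZ25}. Their first case combines
guarded recursion with idempotence and commutativity much as our step case does, and
ends with force. Their second case uses $\later\bot$ to identify delayed arguments,
as we do when proving $h_1=h_2$.

The simplification comes from comparing $w_1$ with $w_2$ directly. The single
identity~\eqref{eq:row} then replaces the construction of the operations
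$\mathrm{op}_1$ and $\mathrm{op}'$, their equations, and the proof that
$\mathrm{op}_1$ inherits commutativity and idempotence. Clock irrelevance of $T2+1$
replaces the passage to the coinductive monad~\cite[Lemma~4.1]{MZ25} and back.
Finally, we count steps where the original proof distinguishes values, so we need no
inequalities between elements of $T2$ or $T3$. The longer analysis in~\cite{MZ25} has
other uses: it also rules out laws for finite powersets and finite distributions over
the \emph{coinductive} delay monad, which our argument does not do.

M{\o}gelberg and Vezzosi~\cite{MV21} had earlier observed that parallel evaluation
fails to distribute the finite powerset monad over $\grD$.

\subsection*{Related Work on No-Go Theorems}

Refuting a distributive law by following a well-chosen element over a small set is a
method that goes back to Plotkin's counterexample for probability and
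non-determinism~\cite{VW06}. Zwart and Marsden~\cite{ZM22} developed it into general
theorems. The calculation in Lemma~\ref{lem:product} is the standard one showing that
a distributive law extends $T$ to the Kleisli category of the other monad.

\section{Conclusion and Future Work}

A distributive law for a commutative idempotent operation would give one equation,
$h_1=h_2$, that mentions no clock and yet holds exactly when any given clock has no
ticks left. Two computations and two of Beck's axioms suffice to produce this
equation.

The proof has not been machine-checked. It involves no higher inductive types, so it
should be a small task in a proof assistant with multi-clocked guarded recursion. It
would also be interesting to classify the idempotent theories that do distribute over
$\grD$.

\end{document}
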